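\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gsum}{\mathcal{G}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\title[Betti--Whittaker periods under duality]{Betti--Whittaker periods under duality:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

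\begin{document}

\begin{abstract}
Castellano, Chen, Darshan and Raghuram, and independently Jin, Liu and Sun, have shown that the Betti--Whittaker periods of a cohomological cuspidal representation of $\GL_n$ and of its contragredient differ by a power of a Gauss sum. We give a short proof, over any number field, in both extreme degrees, and in Galois equivariant form. We keep their involution, but reduce the comparison of rational structures to one value of one Whittaker function. We also prove the accompanying archimedean period relation, at all infinite places at once and without computing any sign or local factor.
\end{abstract}

\maketitle

\section*{Introduction}

The finite part of a cohomological cuspidal representation $\Pi$ of $\GL_n$ over a number field $F$ has one rational structure coming from its Whittaker model and another coming from Betti cohomology. The Betti--Whittaker period $p^\eps(\Pi)$ measures the difference between them. The main theorem of Castellano, Chen, Darshan and Raghuram \cite[Theorem 5.1]{CCDR} asserts that
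\[
\frac{p^\eps(\Pi^\vee)}{\Gsum(\omega_\Pi)^{1-n}\, p^\eps(\Pi)}
\]
is equivariant under $\Aut(\C)$. Here $\omega_\Pi$ is the central character and $\Gsum$ denotes the Gauss sum. Chen \cite{Chen} had obtained this from $L$-values, for $F=\Q$ and under regularity hypotheses.

\smallskip

We prove this theorem in full as Theorem~\ref{thm:main}. Sections~\ref{sec:prelim} and~\ref{sec:periods} contain the definitions, and the proof occupies Sections~\ref{sec:dual} and~\ref{sec:main}. Given $\sigma\in\Aut(\C)$, there is a cohomology class $h$ such that $\sigma(p^\eps(\Pi))/p^\eps({}^\sigma\Pi)$ is the value at the identity of the Whittaker function of $\sigma h$. The outer involution $\theta$ of $\GL_n$ fixes the identity, so it does not change this value. It only changes the normalization of $h$, by a value of $\omega_\Pi$, and this accounts for the Gauss sum. Beyond what is needed to define the periods, we quote only strong multiplicity one. The Gelfand--Kazhdan theorem is not used, and the cube of models in \cite{CCDR} is replaced by the quotient of two scalar equations.

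\smallskip

The period of $\Pi^\vee$ depends on an archimedean generator, which in the theorem is obtained from that of $\Pi$ by applying $\theta$. The applications in \cite{CCDR} use instead a twist by a power of the determinant. Comparing the two generators is not needed for Theorem~\ref{thm:main} as stated, but it is the longest argument of that paper \cite[\S\,6]{CCDR}. At real places it proceeds by induction on $n$, using an explicit form of Delorme's lemma, Shahidi's local coefficients and Weselmann's calculation of an intertwining operator. At complex places it uses formulas of Ishii and Miyazaki. In Section~\ref{sec:arch} we replace all of this by one lemma, which rests on classical theorems of Zuckerman and Kostant. The ratio of the two generators is the eigenvalue of an involution on a line that does not depend on $\Pi$. It is therefore a sign common to all conjugates of $\Pi$, and its value is irrelevant.

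\smallskip

Our global argument is a reduction of the one in \cite{CCDR}, and is not independent of it. The use of $\theta$, the matrix identity \eqref{eq:torus}, and the observation that unramified places suffice to identify the contragredient are all found there. Jin, Liu and Sun \cite{JLS} also use an involution of this kind. They treat the bottom degree for a class of isobaric representations, normalize generators by translation functors, and determine the resulting sign explicitly. We recover neither their isobaric case nor the value of the sign. Translation compatible with Whittaker functionals comes from Li, Liu and Sun \cite[\S\,2]{LLS}. Lemma~\ref{lem:translation} is a form of their result, which we prove with a Verma module in place of principal series.

\section{Preliminaries}\label{sec:prelim}

\subsection{Groups and additive characters}

Let $G=\Res_{F/\Q}\GL_n$, let $N$ be its upper triangular unipotent subgroup, and let $\A=\R\times\A_f$ be the ad\`eles of $\Q$. Let $C_\infty\subset G(\R)$ be the usual product of groups ${\rm O}(n)$ and ${\rm U}(n)$. Put $K_\infty=C_\infty\R_+^\times$, with $\R_+^\times$ embedded diagonally in the centre. We write $\frg,\frk,\frn$ for the complexified Lie algebras of $G(\R),K_\infty,N(\R)$.

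Let $\psi=\psi_\Q\circ{\rm tr}_{F/\Q}$, where $\psi_\Q$ is the character of $\A/\Q$ equal to $e^{2\pi ix}$ on $\R$. For $x\in N(\A)$ put $\psi_N(x)=\psi(\sum_i x_{i,i+1})$. For $\sigma\in\Aut(\C)$, define $u_\sigma\in\widehat\Z^\times$ by $\sigma(\psi_\Q(x))=\psi_\Q(u_\sigma x)$ for $x\in\A_f$, and put
\[
a_\sigma=\diag(u_\sigma^{1-n},\dots,u_\sigma^{-1},1)\in G(\A_f).
\]

\subsection{Gauss sums}

For an algebraic Hecke character $\omega$ of $F$, put
\[
\Gsum(\omega)=|{\rm disc}(F)|^{-1/2}\prod_{v\nmid\infty}\eps(0,\omega_v,\psi_v).
\]
Let $y$ be a finite id\`ele generating the inverse of the product of the different and the conductor of $\omega$. By \cite[(3.2.6)]{Tate}, $\Gsum(\omega)$ is the mean value of $\omega^{-1}\psi$ on $y\widehat{\mathcal O}_F^\times$, multiplied by a nonzero rational number depending only on the conductor. The substitution $x\mapsto u_\sigma^{-1}x$ gives the familiar rule
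\begin{equation}\label{eq:gauss}
\sigma(\Gsum(\omega))={}^\sigma\omega(u_\sigma)\,\Gsum({}^\sigma\omega),
\end{equation}
where ${}^\sigma\omega$ has finite part $\sigma\circ\omega_f$.

\subsection{Whittaker models}

An irreducible $(\frg,C_\infty)$-module $\pi$ is \emph{generic} if it can be realized on a space $\W(\pi)$ of functions of moderate growth on $G(\R)$ transforming on the left by $\psi_N$. This space is unique \cite{Shalika,Wallach}. If $\Pi$ is a cuspidal automorphic representation of $G(\A)$ with space of cusp forms $V_\Pi$, the Whittaker integral
\[
\phi\longmapsto\Bigl(g\mapsto\int_{N(\Q)\backslash N(\A)}\phi(xg)\,\overline{\psi_N(x)}\,dx\Bigr)
\]
identifies $V_\Pi$ with $\W(\Pi_\infty)\otimes\W(\Pi_f)$. The measure $dx$ has total mass one.

\section{Cohomology and Betti--Whittaker periods}\label{sec:periods}

\subsection{The extreme degrees}\label{sec:lines}

Let $(\rho,\M)$ be the irreducible algebraic representation of $G\times\C$ with highest weight $\lambda=(\lambda^\tau)_{\tau:F\to\C}$, and let $\lambda^\vee$ be the highest weight of its dual. We assume $\lambda$ is \emph{pure}: $\lambda_i^\tau+\lambda_{n+1-i}^{\bar\tau}$ is an integer ${\sf w}$ independent of $i$ and $\tau$. Fix a character $\eps$ of $K_\infty/K_\infty^\circ=\pi_0(G(\R))$, and write $H_\eps^q(V)$ for the $\eps$-eigenspace of $H^q(\frg,K_\infty^\circ;V)$.

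The definition of the periods rests on the following standard fact; see \cite[Lemme 3.14]{Clozel}, \cite[\S\,2.4]{Raghuram}, and also \cite[\S\,2.3]{JLS}.
\begin{itemize}
\item[(U)] There is exactly one irreducible generic $\pi$ with $H_\eps^\bullet(\pi\otimes\M)\ne0$. The least and greatest degrees in which this cohomology is nonzero depend only on $F$ and $n$, and in each of them it has dimension one.
\end{itemize}
One calls $\eps$ \emph{permissible} for this $\pi$. From now on $q$ is either of the two extreme degrees. A \emph{generator} for $\pi$ is a nonzero element of $H_\eps^q(\W(\pi)\otimes\M)$.

\subsection{The cohomological model and its conjugates}

Let $\Pi$ be a regular algebraic cuspidal representation with coefficient system $\M$, and suppose $\eps$ is permissible for $\Pi_\infty$. Betti cohomology is computed by the $G(\Q)$-equivariant $\M$-valued smooth singular cochains on $G(\A)/K_\infty^\circ K_f$, in the limit over compact open subgroups $K_f\subset G(\A_f)$. A relative Lie algebra cochain $f:\bigwedge^q\frg/\frk\to V_\Pi\otimes\M$ defines the differential form
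\begin{equation}\label{eq:form}
(g,Y)\longmapsto\rho(g_\infty)\,f(Y)(g),
\end{equation}
with $Y$ regarded as left invariant. Integrating these forms over simplices embeds $H_\eps^q(V_\Pi\otimes\M)$ in Betti cohomology \cite[Corollary 5.5]{Borel}. We call the image $H(\Pi)$.

For $\sigma\in\Aut(\C)$, let ${}^\sigma\M$ have highest weight $(\lambda^{\sigma^{-1}\circ\tau})_\tau$. Fixing $\Q$-structures on the irreducible representations of $\GL_n$ gives a $\sigma$-linear $G(\Q)$-equivariant bijection $t_\sigma:\M\to{}^\sigma\M$. Applying $t_\sigma$ to the values of singular cochains defines a map $h\mapsto\sigma h$ on cohomology. By Clozel \cite[Th\'eor\`emes 3.13 and 3.19]{Clozel}, it carries $H(\Pi)$ onto $H({}^\sigma\Pi)$, where ${}^\sigma\Pi$ is the cuspidal representation with finite part $\Pi_f\otimes_{\C,\sigma}\C$. The stabilizer of $\Pi$ is $\Aut(\C/\Q(\Pi))$ for a number field $\Q(\Pi)$.

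\subsection{Betti--Whittaker periods}

Choose a generator $\xi$ for $\Pi_\infty$, and likewise one for each conjugate of $\Pi$. The Whittaker integral sends a class $h\in H(\Pi)$ to
\[
\xi\otimes W_h
\]
for a unique $W_h\in\W(\Pi_f)$, and $h\mapsto W_h$ is a linear bijection. The periods of Harder \cite{Harder}, Hida \cite{Hida} and Raghuram--Shahidi \cite{RS} are nonzero numbers $p^\eps({}^\sigma\Pi)$, one for each conjugate, such that
\begin{equation}\label{eq:period}
p^\eps({}^\sigma\Pi)\,W_{\sigma h}(g)=\sigma\bigl(p^\eps(\Pi)\,W_h(a_\sigma g)\bigr)
\end{equation}
for all $\sigma\in\Aut(\C)$, $h\in H(\Pi)$ and $g\in G(\A_f)$. This is the normalization of \cite[\S\,3.3]{CCDR}, whose comparison map is $W_h\mapsto h$.

These definitions apply equally when $\M$ and its conjugates are twisted by an automorphism or a character of $G$ defined over $\Q$. In that case we keep the same maps $t_\sigma$.

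\section{The dual representations}\label{sec:dual}

\subsection{The involution}

Let $J\in{\rm SO}(n)$ be the integral matrix with $Je_j=(-1)^{j-1}e_{n+1-j}$, and put
\[
\theta(g)=J\,{}^tg^{-1}J^{-1}.
\]
This is the involution of \cite{CCDR}, where it is written with $-J$. It is defined over $\Q$, preserves $N$, $C_\infty$ and $K_\infty$, and acts trivially on $\pi_0(G(\R))$. On $N$ it reverses the order of the entries $x_{i,i+1}$. Hence it preserves $\psi_N$, and composition with $\theta$ commutes with the Whittaker integral. It also reverses and inverts the entries of a diagonal matrix, so
\begin{equation}\label{eq:torus}
\theta(a_\sigma)=\diag(1,u_\sigma,\dots,u_\sigma^{n-1})=u_\sigma^{n-1}a_\sigma.
\end{equation}

\begin{lemma}\label{lem:dual}
We have $\{\phi\circ\theta:\phi\in V_\Pi\}=V_{\Pi^\vee}$.
\end{lemma}

\begin{proof}
The left side is an irreducible space of cusp forms realizing $\Pi\circ\theta$. Let $v$ be a finite place at which $\Pi$ is unramified, and let $K_v=\GL_n(\mathcal O_v)$. Every double coset of $K_v$ contains a diagonal matrix, so $\theta(K_vgK_v)=K_vg^{-1}K_v$ (Gelfand's trick). Thus $\Pi_v\circ\theta$ and $\Pi_v^\vee$ have the same Hecke eigenvalues. By strong multiplicity one \cite{Shalika,JS}, two irreducible spaces of cusp forms with the same Hecke eigenvalues at almost all places are equal.
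\end{proof}

\subsection{The dual of a cohomology class}

Let ${}^\theta\M$ be the space $\M$ with the action $\rho\circ\theta$. If $f$ is a relative Lie algebra cochain whose values are $\M$-valued functions on $G(\R)$ or $G(\A)$, put
\[
({}^\theta\!f)(Y)(g)=f(\theta Y)(\theta g).
\]
This is a cochain with coefficients in ${}^\theta\M$. The operation is invertible and commutes with the differential and with $\pi_0(G(\R))$. By Lemma~\ref{lem:dual}, ${}^\theta\xi$ is therefore a generator for $\Pi_\infty^\vee$. As in \cite[\S\,5.1]{CCDR}, we define $H(\Pi^\vee)$ and $p^\eps(\Pi^\vee)$ using ${}^\theta\M$ and ${}^\theta\xi$, and do the same for each conjugate ${}^\sigma(\Pi^\vee)=({}^\sigma\Pi)^\vee$.

Let $\theta^*$ denote pullback of singular cochains by $\theta$. It changes the coefficients from $\M$ to ${}^\theta\M$ and the level from $K_f$ to $\theta(K_f)$.

\begin{lemma}\label{lem:class}
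If $h\in H(\Pi)$, then $\theta^*h\in H(\Pi^\vee)$, and
\[
W_{\theta^*h}=W_h\circ\theta,\qquad \sigma(\theta^*h)=\theta^*(\sigma h).
\]
\end{lemma}

\begin{proof}
Represent $\xi$ by a cocycle, and represent $h$ by the cocycle $f$ whose Whittaker integral is $\xi\otimes W_h$. The form \eqref{eq:form} attached to ${}^\theta\!f$ is $(g,Y)\mapsto\rho(\theta g_\infty)f(\theta Y)(\theta g)$, which is the pullback of the form attached to $f$. So ${}^\theta\!f$ represents $\theta^*h$. Its Whittaker integral is ${}^\theta\xi\otimes(W_h\circ\theta)$, which proves the first two assertions. The last holds because $\theta^*$ acts on the argument of a singular cochain and $\sigma$ acts on its value.
\end{proof}

\section{The period relation}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $F$ be any number field, $\Pi$ a regular algebraic cuspidal automorphic representation of $\GL_n(\A_F)$, and $\eps$ permissible for $\Pi_\infty$. In both the bottom and the top degree, and for every $\sigma\in\Aut(\C)$,
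\[
\sigma\left(\frac{p^\eps(\Pi^\vee)}{\Gsum(\omega_\Pi)^{1-n}\,p^\eps(\Pi)}\right)
=\frac{p^\eps({}^\sigma\Pi^\vee)}{\Gsum({}^\sigma\omega_\Pi)^{1-n}\,p^\eps({}^\sigma\Pi)}.
\]
In particular, $p^\eps(\Pi^\vee)\in\Q(\Pi)^\times\cdot\Gsum(\omega_\Pi)^{1-n}\,p^\eps(\Pi)$.
\end{theorem}

\begin{proof}
Fix $\sigma$. Since $\W(\Pi_f)$ is nonzero and stable under right translation, we can choose $h\in H(\Pi)$ with $W_h(a_\sigma)=1$. Lemma~\ref{lem:class}, applied to $\Pi$ and to ${}^\sigma\Pi$, together with \eqref{eq:torus}, gives
\[
W_{\theta^*h}(a_\sigma)=\omega_\Pi(u_\sigma)^{n-1},\qquad
W_{\sigma(\theta^*h)}(1)=W_{\sigma h}(1).
\]
So \eqref{eq:period} at $g=1$, for $h$ and for $\theta^*h$, reads
\begin{align*}
p^\eps({}^\sigma\Pi)\,W_{\sigma h}(1)&=\sigma(p^\eps(\Pi)),\\
p^\eps({}^\sigma\Pi^\vee)\,W_{\sigma h}(1)&=\sigma(p^\eps(\Pi^\vee))\cdot{}^\sigma\omega_\Pi(u_\sigma)^{n-1}.
\end{align*}
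The right sides are nonzero. Dividing and using \eqref{eq:gauss}, we get
\[
\frac{p^\eps({}^\sigma\Pi^\vee)}{p^\eps({}^\sigma\Pi)}
=\sigma\left(\frac{p^\eps(\Pi^\vee)}{p^\eps(\Pi)}\right)
\left(\frac{\sigma(\Gsum(\omega_\Pi))}{\Gsum({}^\sigma\omega_\Pi)}\right)^{n-1},
\]
which is the stated identity. It shows that the ratio in the theorem is fixed by $\Aut(\C/\Q(\Pi))$, and hence lies in $\Q(\Pi)$.
\end{proof}

\section{The archimedean period relation}\label{sec:arch}

The proof of the main theorem is complete. We now show that it also holds for the determinant-twisted generator, whenever that generator is defined.

\subsection{The two dual generators}

Let $\pi$ be as in (U), with generator $\xi$, and assume $\lambda^\vee=\lambda-{\sf w}$. Let $\nu=({\rm N}_{F/\Q}\circ\det)^{\sf w}$, a character of $G$ defined over $\Q$. The representations $\M\otimes\nu^{-1}$ and ${}^\theta\M$ have the same highest weight and the same highest weight line. So there is a unique linear automorphism $\Phi$ of $\M$ which is the identity on that line and satisfies
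\begin{equation}\label{eq:Phi}
\Phi\,\rho(g)=\nu(g)\,\rho(\theta g)\,\Phi.
\end{equation}
Multiplying Whittaker functions by $\nu$ turns $\xi$ into a generator $\nu\xi$ for $\pi\otimes\nu$, with coefficients in $\M\otimes\nu^{-1}$. Both $\Phi(\nu\xi)$ and ${}^\theta\xi$ are generators with coefficients in ${}^\theta\M$. By (U), we have $\pi\otimes\nu\cong\pi\circ\theta$, and these two generators lie on the same line.

\begin{theorem}\label{thm:arch}
There is a sign $\eta\in\{\pm1\}$, depending only on $F$, $n$ and $q$, such that $\Phi(\nu\xi)=\eta\cdot{}^\theta\xi$.
\end{theorem}

In particular the sign is unchanged when $\lambda$ is replaced by a conjugate, which is \cite[Theorem 6.1]{CCDR}. We prove the theorem by passing to trivial coefficients.

\subsection{Passage to trivial coefficients}

Let $Z(\frg)$ be the centre of the enveloping algebra $U(\frg)$, and $\chi_0$ the infinitesimal character of the trivial representation. By the \emph{$\chi_0$-component} of a $Z(\frg)$-finite module or vector we mean its part in the generalized eigenspace of $\chi_0$. A \emph{Whittaker functional} on a $\frg$-module is a nonzero linear form $\Lambda$ with $\Lambda\circ X=d\psi_N(X)\Lambda$ for all $X\in\frn$. We use three classical results.
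\begin{itemize}
\item[(W)] \emph{Wigner's lemma} \cite[I.4]{BW}. The module $\pi$ has the infinitesimal character of $\M^\vee$. A module of finite length has the same relative Lie algebra cohomology as its $\chi_0$-component.
\item[(Z)] \emph{The translation principle} \cite{Zuckerman}, \cite[Chapter VII]{KV}. If an irreducible $(\frg,C_\infty)$-module has the infinitesimal character of $\M^\vee$, then its tensor product with $\M$ has finite length and irreducible $\chi_0$-component.
\item[(K)] \emph{Kostant's theorem} \cite[Theorem 3.1]{Kostant}. If $\Lambda$ is a Whittaker functional on a $\frg$-module with infinitesimal character $\chi$, then the right ideal $\{D\in U(\frg):\Lambda\circ D=0\}$ is generated by $\ker\chi$ and the elements $X-d\psi_N(X)$, $X\in\frn$. In particular it depends only on $\chi$.
\end{itemize}
To obtain (K) in this form, apply Kostant's statement to the submodule of the dual generated by $\Lambda$. The centre of $\frg$ acts on it by scalars, so the semisimple case suffices.

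Let $\pi_\eps$ be the module given by (U) for $\lambda=0$. Let $\ell$ be a nonzero $N$-invariant linear form on $\M$. It is unique up to a scalar, and $\ell(m_-)\ne0$ for a lowest weight vector $m_-$. For $W\in\W(\pi)$ and $m\in\M$, the product
\begin{equation}\label{eq:product}
g\longmapsto W(g)\,\ell(\rho(g)m)
\end{equation}
has moderate growth and transforms on the left by $\psi_N$. It depends $(\frg,C_\infty)$-equivariantly on $W\otimes m$, so it is $Z(\frg)$-finite by (Z). Let $\mu(W\otimes m)$ be its $\chi_0$-component.

\begin{lemma}\label{lem:translation}
The map $\mu$ has image $\W(\pi_\eps)$ and induces an isomorphism
\[
H_\eps^q(\W(\pi)\otimes\M)\longrightarrow H_\eps^q(\W(\pi_\eps)).
\]
\end{lemma}

\begin{proof}
Write $\W(\pi)\otimes\M=V_0\oplus V'$, where $V_0$ is the $\chi_0$-component and $V'$ is the sum of the other generalized eigenspaces. Then $\mu$ vanishes on $V'$ and is given by \eqref{eq:product} on $V_0$. By (Z) and (W), $V_0$ is irreducible and carries all the cohomology. It is enough to show that $\mu\neq0$: for then $\mu$ is a Whittaker realization of $V_0$, and $V_0\cong\pi_\eps$ by (U).

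Only finitely many characters occur in $V'$, so we can choose $z\in Z(\frg)$ with $zV'=0$ and $\chi_0(z)=1$. Write the coproduct of $z$ as $\sum_i z_i\otimes z_i'$, and put $D=\sum_i\ell(z_i'm_-)z_i\in U(\frg)$. For any vector $v$ in any $\frg$-module, and any linear form $\Lambda$ on that module,
\begin{equation}\label{eq:D}
(\Lambda\otimes\ell)\bigl(z(v\otimes m_-)\bigr)=\Lambda(Dv).
\end{equation}
For the Whittaker functional $\Lambda(W)=W(1)$ on $\W(\pi)$, the left side is the value of $\mu(z(v\otimes m_-))$ at the identity, since $z(v\otimes m_-)\in V_0$. So we must show that $\Lambda\circ D\ne0$. By (K), we may check this for any Whittaker functional on any module with the infinitesimal character of $\M^\vee$.

Let $\delta$ be half the sum of the positive roots. On a lowest weight vector of weight $\beta$, the algebra $Z(\frg)$ acts with Harish-Chandra parameter $\beta-\delta$. Take the Verma module generated by a lowest weight vector $v$ of weight $\lambda^\vee+2\delta$. Its parameter is $\lambda^\vee+\delta$, that of $\M^\vee$. It is freely generated by $v$ over $U(\frn)$, so it has a Whittaker functional $\Lambda$ with $\Lambda(v)=1$. Now $v\otimes m_-$ is a lowest weight vector of weight $2\delta$, so $z$ acts on it by $\chi_0(z)=1$. By \eqref{eq:D}, $\Lambda(Dv)=\ell(m_-)\ne0$.
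\end{proof}

\subsection{Proof of Theorem~\ref{thm:arch}}

By (U), composition with $\theta$ preserves $\W(\pi_\eps)$. Hence $\theta$ acts as an involution on the line $H_\eps^q(\W(\pi_\eps))$, that is, by a sign $\eta$. Multiplication of functions by characters of $\pi_0(G(\R))$ commutes with $\theta$ and permutes these lines transitively as $\eps$ varies. So $\eta$ depends only on $F$, $n$ and $q$.

Next, $\ell\circ\Phi=\ell$. Indeed, $\ell\circ\Phi$ is $N$-invariant by \eqref{eq:Phi}, so it is a multiple of $\ell$. Since $\theta(J)=J$ and $\nu(J)=1$, the map $\Phi$ commutes with $\rho(J)$. As $\rho(J)$ exchanges the highest and lowest weight lines, $\Phi(m_-)=m_-$, and the multiple is $1$.

Let $\mu'$ be the map of Lemma~\ref{lem:translation} for $\pi\circ\theta$ and ${}^\theta\M$, formed with the same $\ell$. By \eqref{eq:Phi},
\[
\nu(g)W(g)\,\ell(\rho(\theta g)\Phi m)=W(g)\,\ell(\rho(g)m).
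\]
This gives the first of the identities
\[
\mu'(\nu W\otimes\Phi m)=\mu(W\otimes m),\qquad
\mu'\bigl((W\circ\theta)\otimes m\bigr)=\mu(W\otimes m)\circ\theta.
\]
The second follows from \eqref{eq:product}, because $\theta$ fixes $\chi_0$. In cohomology they give
\[
\mu'(\Phi(\nu\xi))=\mu(\xi),\qquad \mu'({}^\theta\xi)={}^\theta(\mu(\xi))=\eta\,\mu(\xi).
\]
Since $\mu'$ is injective on cohomology, the theorem follows. \qed

\subsection{The period relation for the determinant twist}

\begin{corollary}
Let $\Pi$ be as in Theorem~\ref{thm:main}, and assume $\lambda^\vee=\lambda-{\sf w}$. The conclusion of that theorem also holds if the period of $\Pi^\vee$ is defined using $\M\otimes\nu^{-1}$ and $\nu\xi$, and likewise for all conjugates.
\end{corollary}

\begin{proof}
The hypothesis on $\lambda$ passes to its conjugates. The map $t_\sigma\Phi t_\sigma^{-1}$ is the identity on the highest weight line of ${}^\sigma\M$, and satisfies \eqref{eq:Phi} on the Zariski dense subgroup $G(\Q)$. It is therefore the map $\Phi$ attached to ${}^\sigma\M$. So the change of coefficients $h\mapsto\Phi h$, from $\M\otimes\nu^{-1}$ to ${}^\theta\M$, commutes with $\Aut(\C)$. By Theorem~\ref{thm:arch} we have $W_{\Phi h}=\eta W_h$, with the same $\eta$ for every conjugate of $\Pi^\vee$. This sign cancels in \eqref{eq:period}, so the two choices of generator give the same periods.
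\end{proof}

\end{document}
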